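\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Theo}{Theorem}[section]
\newtheorem*{TheoA}{Theorem A}
\newtheorem*{TheoB}{Theorem B}
\newtheorem*{TheoC}{Theorem C}
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Lemma}[Theo]{Lemma}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\add}{{\rm add}}
\newcommand{\rad}{{\rm rad}\,}
\newcommand{\pd}{{\rm pd}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title[Rigidity of self-extensions]{Rigidity of self-extensions for co-rank one idempotent subrings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a Noetherian ring which is semiperfect or positively graded, $e$ a primitive idempotent with simple module $S_e$, and $\Gamma=(1-e)A(1-e)$. Suppose that $S_e$ and the $\Gamma$-module $eA(1-e)$ have finite projective dimension. By results of Ingalls--Paquette and Klapproth, if $\Ext^1_A(S_e,S_e)$ vanishes then so do all higher self-extensions. We prove the same statement in every degree, with no assumption on $A/A(1-e)A$. More precisely, the Poincar\'e polynomial of $\Ext^*_A(S_e,S_e)$ is either $1$, or $1+t$ times a polynomial with positive coefficients in all degrees up to its own. We also replace either finiteness hypothesis by finitely many vanishing conditions, with optimal bounds, and we show that vanishing in one degree between $1$ and $5$ makes the ideal $A(1-e)A$ stratifying.
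\end{abstract}

\maketitle

\section{Introduction}

A natural way to study the homological dimensions of a ring is to remove its simple modules one at a time. Let $A$ be a left and right Noetherian ring which is either basic semiperfect or positively graded. Let $e$ be a primitive idempotent, of degree zero in the graded case, and put
$$\Gamma=(1-e)A(1-e),\qquad R=A/A(1-e)A,\qquad S_e=eA/e\,\rad A.$$
Passing from $A$ to $\Gamma$ removes the simple module $S_e$. One would like to know what is forced on $S_e$ when this step preserves finiteness of the global dimension. We write $b_i$ for the dimension of $\Ext^i_A(S_e,S_e)$ over the division ring ${\rm End}_A(S_e)$.

\medskip

Assume that $\pd_AS_e$ and $\pd_\Gamma\, eA(1-e)$ are finite. Ingalls and Paquette \cite[Section 6]{IP} proved that $b_1=0$ implies $b_i=0$ for all $i\ge1$, when $A$ is an algebra over an algebraically closed field and $A/\rad A$ is finite dimensional. They conjectured that the last condition is superfluous, and Klapproth \cite{K} proved this conjecture. He showed that $S_e$ is self-orthogonal whenever $R$ is Artinian and both $\Ext^i_A(S_e,S_e)$ and $\Tor_i^\Gamma(eA(1-e),(1-e)Ae)$ vanish for large $i$. Since $b_1=0$ means that $R$ is a division ring, all of these results concern Artinian $R$. Our main theorem has no hypothesis on $R$ or on $b_1$.

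\begin{TheoA}
Assume that $\pd_AS_e$ and $\pd_\Gamma\, eA(1-e)$ are finite, and let $d$ be maximal with $b_d\neq0$. Either $d=0$, or
$$b_0+b_1t+\cdots+b_dt^d=(1+t)(r_1+r_2t+\cdots+r_dt^{d-1})$$
with integers $r_1,\ldots,r_d\ge1$. In particular, if $\Ext^i_A(S_e,S_e)=0$ for one $i\ge1$, then $\Ext^j_A(S_e,S_e)=0$ for all $j\ge i$.
\end{TheoA}

The case $i=1$ of the last assertion is the theorem of Ingalls--Paquette and Klapproth. Theorem A also gives $b_i\ge2$ for $0<i<d$, and it shows that $S_e$ is self-orthogonal as soon as $\sum(-1)^ib_i\neq0$.

In \cite[Section 4]{IP2} it is shown, for finite dimensional algebras over an algebraically closed field with ${\rm gl.dim}\,\Gamma<\infty$, that $S_e$ is self-orthogonal or has self-extensions in infinitely many degrees. The next result is an effective and more general form of this. It removes the hypothesis on $\pd_AS_e$ from Theorem A.

\begin{TheoB}
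Assume that $\pd_\Gamma\, eA(1-e)\le m$, where $m\ge0$. Either $\pd_AS_e$ is finite, so that Theorem A applies, or among any $m+2$ consecutive positive integers there is an $i$ with $b_i\ne0$. The number $m+2$ cannot be lowered.
\end{TheoB}

Proposition \ref{torwindow} weakens the hypothesis on $\Gamma$ in a similar way.

\medskip

The strongest conclusion that one could hope for under the hypotheses of Theorem A is that the ideal $A(1-e)A$ is \emph{stratifying}. This means that the multiplication map from $A(1-e)\otimes_\Gamma(1-e)A$ to $A$ is injective and that the higher Tor groups of this pair of $\Gamma$-modules vanish. The $b_i$ are then the Betti numbers of $S_e$ over $R$. The corresponding statement for commutative local differential graded algebras is a theorem of J\o rgensen \cite{J}. We have neither proved nor disproved it in our setting. We do obtain it in low degrees, again for arbitrary $R$.

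\begin{TheoC}
Assume that $\pd_AS_e$ and $\pd_\Gamma\, eA(1-e)$ are finite. If $\Ext^i_A(S_e,S_e)=0$ for one $i$ with $1\le i\le5$, then $A(1-e)A$ is stratifying.
\end{TheoC}

Commutative methods are not available here. Already in global dimension four, Rogalski and Sierra \cite{RS} have found Noetherian graded algebras for which the Gorenstein condition and the Auslander--Buchsbaum formula fail. Our main tool is instead Lenagan's theorem on Noetherian bimodules. If some differential in the resolution of $S_e$ vanishes modulo the nilradical of $R$, we cut the resolution at that point, and Lenagan's theorem produces from it a complex with homology of finite length. This complex turns out to be too short. That last step (Lemma \ref{top}) is the top degree argument of Bravo--Paquette \cite{BP} and Klapproth \cite{K}. The estimates of Section \ref{sechom} are analogues of the gap theorems of Frankild and J\o rgensen \cite{FJ}.

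\section{Semiperfect and positively graded Noetherian rings}

Throughout, $A$ is left and right Noetherian and of one of two types. Either $A$ is basic semiperfect, or $A=A_0\oplus A_1\oplus\cdots$ is a graded algebra over a field $k$, with $A_0$ a finite product of copies of $k$. In the second case $\rad A$ denotes $A_{>0}$, all modules, ideals and complexes are graded, and Hom and Ext are summed over all shifts of the grading. These shifts are omitted from the notation. Modules are right modules unless stated otherwise. Complexes are indexed homologically, so that $U[t]$ lies in degree $t$ when $U$ is a module.

Until Section \ref{secmain}, $e$ is any nonzero idempotent, of degree zero in the graded case. Put $f=1-e$, and define $\Gamma$, $R$ and $S_e$ as in the introduction. Let $\m$ be the image of $\rad A$ in $R$. As $A/\rad A$ is a product of division rings, we may identify $S_e$ with the bimodule $R/\m$.

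Every finitely generated module $U$ has a minimal projective resolution $X$ with finitely generated terms. By minimality,
\begin{equation}\label{detect}
X_j\in\add(fA)\iff\Ext^j_A(U,S_e)=0\iff\Tor_j^A(U,S_e)=0.
\end{equation}
The same holds for left modules. We write $(P,\partial)$ for the minimal projective resolution of the right module $S_e$. The brutal truncations $X_{<i}$ and $X_{\le i}$ of a complex $X$ are subcomplexes of $X$.

\medskip

The failure of $AfA$ to be stratifying is measured by the $A$-bimodules
$$T_0=R,\qquad T_1=\ker(Af\otimes_\Gamma fA\to A),\qquad T_q=\Tor^\Gamma_{q-1}(Af,fA)\quad(q\ge2).$$
Thus $AfA$ is stratifying if and only if $T_q=0$ for all $q\ge1$.

\begin{Lemma}\label{bimod}
Each $T_q$ is an $R$-bimodule which is finitely generated on both sides. If $\pd_\Gamma\, eAf\le m$, then $T_q=0$ for $q>m+1$.
\end{Lemma}

\begin{proof}
Since $fAf=\Gamma$, we have $fT_q=0=T_qf$. For any $A$-module $U$, the assignment $V\mapsto VA$ embeds the lattice of $\Gamma$-submodules of $Uf$ in the lattice of $A$-submodules of $U$. Hence $\Gamma$ and $Af$ are Noetherian right $\Gamma$-modules. Resolving $Af$ by finitely generated projective $\Gamma$-modules shows that $T_q$ is a finitely generated right $A$-module. The other side is symmetric. The last assertion follows from $Af=\Gamma\oplus eAf$.
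\end{proof}

Let $D(A)$ be the derived category of all $A$-modules, and let $\W$ consist of the complexes $W$ such that $Wf$ is acyclic. The functor $X\mapsto Xf$ has the fully faithful left adjoint $-\otimes^{\bf L}_\Gamma fA$. Hence, as is well known, the triangle
$$Xf\otimes^{\bf L}_\Gamma fA\to X\to LX\to (Xf\otimes^{\bf L}_\Gamma fA)[1]$$
defines an exact functor $L:D(A)\to\W$ which is left adjoint to the inclusion. In particular, $LW\cong W$ for $W\in\W$, and
\begin{equation}\label{adj}
\Hom(LX,S_e[j])\cong\Hom(X,S_e[j])\quad\text{for all }X\in D(A),\ j\in\mathbb Z.
\end{equation}
Two more properties can be read from the triangle. If $X$ has no homology in negative degrees, then neither does $LX$. If $X$ is a right bounded complex with terms in $\add(fA)$, then $LX=0$.

\begin{Lemma}\label{ss}
\begin{enumerate}[$(1)$]
\item For a bounded complex $X$ of finitely generated projective modules, there is a convergent spectral sequence of right $A$-modules
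$$E^2_{p,q}=H_p(X\otimes_AT_q)\Longrightarrow H_{p+q}(LX),$$
with differentials $E^r_{p,q}\to E^r_{p-r,q+r-1}$.
\item Let $U$ be a finitely generated $R$-module with $\Tor^A_j(U,S_e)=0$ for $j>n$. Then there is such a spectral sequence with $E^2_{p,q}=\Tor^A_p(U,T_q)$. It lies in the columns $0\le p\le n$, and $E^\infty_{p,q}=0$ for $p+q>0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The defining triangle gives $H_q(LA)=T_q$, where the left action on $T_q$ is induced by the endomorphisms of $A_A$. By additivity, $H_q(LY)\cong Y\otimes_AT_q$ naturally in the finitely generated projective module $Y$. Apply $L$ to the finite sequence of triangles
$$X_{<p}\to X_{\le p}\to X_p[p]\to X_{<p}[1]$$
and take homology. The resulting exact couple has $E^1_{p,q}=X_p\otimes_AT_q$, and its first differential is induced by that of $X$. This proves (1).

For (2), let $X$ be the minimal projective resolution of $U$. By \eqref{detect}, $X/X_{\le n}$ has its terms in $\add(fA)$. Therefore $L(X_{\le n})\cong LU\cong U$ and $X_{\le n}\otimes_AT_q=X\otimes_AT_q$. Now apply (1) to $X_{\le n}$.
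\end{proof}

The definition of the $T_q$ is left-right symmetric. So Lemma \ref{ss}(2) has a version for left modules $U$, with $E^2_{p,q}=\Tor_p^A(T_q,U)$.

\section{Homological dimensions}\label{sechom}

We shall work with two conditions: that $\Ext^j_A(S_e,S_e)=0$ for large $j$, and that $T_q=0$ for large $q$. In this section we show that, given one of them, the other can be tested in finitely many degrees.

\begin{Prop}\label{extwindow}
Let $s\ge0$ and $i\ge1$. Suppose that $T_q=0$ for $q>s$, and that $\Ext^j_A(S_e,S_e)=0$ for $i\le j\le i+s$. Then $\Ext_A^j(S_e,S_e)=0$ for all $j\ge i$.
\end{Prop}

\begin{proof}
By \eqref{detect}, the modules $P_i,\ldots,P_{i+s}$ lie in $\add(fA)$, so $L(P_{\le i+s})\cong L(P_{<i})$. By Lemma \ref{ss}(1), this complex has no homology in degrees $\ge i+s$. Let $\Omega$ be the $(i+s+1)$-th syzygy of $S_e$. Applying $L$ to the triangle
$$\Omega[i+s]\to P_{\le i+s}\to S_e\to\Omega[i+s+1]$$
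gives $H_j(L\Omega)\cong H_{i+s+j}(L(P_{\le i+s}))=0$ for $j\ge0$. Hence $L\Omega=0$. By \eqref{adj} we get $\Ext^*_A(\Omega,S_e)=0$, and so $\Ext^j_A(S_e,S_e)=0$ for $j>i+s$.
\end{proof}

\begin{Prop}\label{torwindow}
Let $d\ge0$ and $a\ge1$. Suppose that $\Ext^j_A(S_e,S_e)=0$ for $j>d$, and that $T_q=0$ for $a\le q\le a+d-2$. Then $T_q=0$ for all $q\ge a$.
\end{Prop}

\begin{proof}
Otherwise, take $q\ge a$ minimal with $T_q\ne0$, so that $q\ge a+d-1$. In the spectral sequence of Lemma \ref{ss}(2) for $U=S_e$, the term $E^2_{0,q}=T_q/\m T_q$ is nonzero by Nakayama's lemma. A differential arriving at this position starts at $E^r_{r,q-r+1}$ with $2\le r\le d$. That term is zero, because $a\le q-r+1<q$. Thus $E^\infty_{0,q}\neq0$, a contradiction.
\end{proof}

\begin{Prop}\label{pdbound}
Suppose that $\pd_\Gamma\, eAf\le m$ and that $\Ext^j_A(S_e,S_e)=0$ for $j>d$. Then $\pd_AS_e\le d+m+1$.
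\end{Prop}

\begin{proof}
Let $\Omega$ be the $(d+1)$-th syzygy of $S_e$. Since $S_ef=0$, there is an exact sequence
$$0\to\Omega f\to P_df\to\cdots\to P_0f\to0.$$
Each $P_jf$ has projective dimension at most $m$ over $\Gamma$, hence so does $\Omega f$. The minimal projective resolution of $\Omega$ has its terms in $\add(fA)$, and multiplication by $f$ is an equivalence from $\add(fA)$ to $\add(\Gamma)$. It therefore takes this resolution to a minimal projective resolution of $\Omega f$. Thus $\pd_A\Omega\le m$.
\end{proof}

\section{Main tools}

We need the following theorem of Lenagan \cite{L}; see also \cite[4.1.6]{MR}. \emph{A bimodule which has finite length as a left module and is Noetherian as a right module has finite length as a right module.}

\begin{Lemma}\label{lenagan}
Let $U$ be an $R$-bimodule which is finitely generated on both sides. Then the right module $\Tor_j^A(S_e,U)$ has finite length for every $j$.
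\end{Lemma}

\begin{proof}
As $S_e=R/\m$ is a bimodule, so is $\Tor^A_j(S_e,U)$. Computing it from $P$ shows that it is Noetherian on the right. Computing it from a resolution of the left module $U$ by finitely generated projective modules shows that it has finite length on the left. Lenagan's theorem now applies. In the graded case, the second computation already shows that it is finite dimensional.
\end{proof}

We say that $S_e$ has \emph{uniform depth $d$} if $\Ext_A^j(S_e,S_e)=0$ for $j>d$ and $\Ext^d_A(S,S_e)\ne0$ for every simple summand $S$ of $S_e$. This is the condition called uniform graded Loewy length in \cite{BP}. For $e$ primitive, it says only that $d$ is maximal with $b_d\ne0$.

\begin{Lemma}\label{top}
Suppose that $S_e$ has uniform depth $d$. Let $Y$ be a nonzero object of $\W$ whose total homology has finite length, and let $t$ be maximal with $H_t(Y)\ne0$. Then $\Hom(Y,S_e[t+d])\ne0$.
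\end{Lemma}

\begin{proof}
Let $U$ be a module of finite length with $Uf=0$. Its composition factors are summands of $S_e$, so $\Ext^j_A(U,S_e)=0$ for $j>d$. If $S$ is a simple submodule of $U$, it follows that $\Ext^d_A(U,S_e)\to\Ext_A^d(S,S_e)$ is onto. So $\Ext^d_A(U,S_e)\neq0$ when $U\ne0$.

Consider the truncation triangle $H_t(Y)[t]\to Y\to Y'\to H_t(Y)[t+1]$. The homology of $Y'$ lies in degrees less than $t$, so $\Hom(Y',S_e[t+d+1])=0$. Hence $\Hom(Y,S_e[t+d])$ maps onto $\Ext^d_A(H_t(Y),S_e)$, which is nonzero.
\end{proof}

Let $N$ be the nilradical of $R$. It is nilpotent, and it is the intersection of the minimal prime ideals of $R$. In the graded case these primes are graded ideals. The next proposition is the central step of the paper.

\begin{Prop}\label{key}
Suppose that $S_e$ has uniform depth $d$ and that $T_q=0$ for large $q$. Then $\partial_i\otimes_AR/N\ne0$ for $1\le i\le d$.
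\end{Prop}

\begin{proof}
Assume that $\partial_i\otimes_AR/N=0$ for some $1\le i\le d$, and set $X=P_{<i}$.

Let $U$ be an $R$-bimodule, finitely generated on both sides, with $NU=0$. Then $\partial_i\otimes_AU=0$. Consequently $H_p(X\otimes_AU)=\Tor_p^A(S_e,U)$ for all $p<i$, including $p=i-1$. The homology in degrees $p\ge i$ is zero. By Lemma \ref{lenagan}, the total homology of $X\otimes_AU$ has finite length.

By Lemma \ref{bimod}, each $T_q$ has a finite filtration
$$T_q\supseteq NT_q\supseteq N^2T_q\supseteq\cdots\supseteq0$$
whose factors are bimodules of this kind. The terms of $X$ are projective, so the long exact homology sequences show that $X\otimes_AT_q$ has total homology of finite length. Only finitely many $T_q$ are nonzero. By Lemma \ref{ss}(1), the total homology of $LX$ has finite length.

By \eqref{adj}, the group $\Hom(LX,S_e[j])$ is nonzero for $j=0$ and is zero for $j\ge i$. In particular $LX\ne0$. Its highest nonzero homology lies in a degree $t\ge0$, and Lemma \ref{top} gives $\Hom(LX,S_e[t+d])\neq0$. Since $t+d\ge i$, this is a contradiction.
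\end{proof}

We obtain at once the absence of gaps for idempotents of any rank.

\begin{Cor}\label{anyrank}
If $S_e$ has uniform depth $d$ and $T_q=0$ for large $q$, then $\Ext^i_A(S_e,S_e)\ne0$ for $0\le i\le d$.
\end{Cor}

\begin{proof}
If $\Ext^i_A(S_e,S_e)=0$, then $i\ge1$ and $P_i\otimes_AR=0$ by \eqref{detect}. Proposition \ref{key} forces $i>d$.
\end{proof}

If $R$ is Artinian then $N=\m$, and every $\partial_i\otimes_AR/N$ vanishes by minimality. In that case Proposition \ref{key} says that $d=0$, which is Klapproth's theorem quoted in the introduction.

\section{The main theorems}\label{secmain}

From now on $e$ is primitive, so that $R/\m$ is a division ring. For a finitely generated module with minimal projective resolution $X$, the terms of $X\otimes_AR$ are free $R$-modules and its differentials are matrices with entries in $\m$. In particular, $P_i\otimes_AR\cong R^{b_i}$. By Lemma \ref{bimod}, the following theorem contains Theorem A.

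\begin{Theo}\label{main}
Suppose that $T_q=0$ for large $q$, that $b_d\ne0$, and that $b_j=0$ for $j>d$. Put
$$r_i=b_{i-1}-b_{i-2}+\cdots+(-1)^{i-1}b_0.$$
If $d\ge1$, then $r_i\ge1$ for $1\le i\le d$, and $r_{d+1}=0$. Consequently
$$\sum_{i=0}^db_it^i=(1+t)\sum_{i=1}^dr_it^{i-1}.$$
\end{Theo}

\begin{proof}
Fix $i$ with $1\le i\le d$. By Proposition \ref{key}, some entry of the matrix $\partial_i\otimes_AR$ lies outside some minimal prime $\p$ of $R$. This entry belongs to $\m$, so $\m\not\subseteq\p$. By Goldie's theorem, $R/\p$ has a simple Artinian quotient ring $Q$, which is flat over $R/\p$, and every nonzero ideal of $R/\p$ contains a regular element.

By Lemma \ref{lenagan}, the homology of $P\otimes_AR/\p$ has finite length, so it is annihilated by a power of $\m$. As $\p$ is prime, this power has nonzero image in $R/\p$. The homology is therefore annihilated by a regular element of $R/\p$. It follows that the complex
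$$P\otimes_AQ:\qquad 0\to Q^{b_d}\to\cdots\to Q^{b_1}\to Q^{b_0}\to0$$
is exact.

Let $\ell$ be the length of $Q_Q$. Counting lengths from the right hand end shows that the image of $\partial_j\otimes_AQ$ has length $r_j\ell$ for all $j\ge1$. This image is zero for $j=d+1$. It is nonzero for $j=i$, because $R/\p$ embeds in $Q$. Thus $r_{d+1}=0$ and $r_i\ge1$. The factorization follows from $b_0=r_1$ and $b_j=r_j+r_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma \ref{bimod}, we may take $s=m+1$ in Proposition \ref{extwindow}. So if $m+2$ consecutive $b_j$ vanish, then $b_j=0$ for all large $j$, and $\pd_AS_e$ is finite by Proposition \ref{pdbound}. Optimality is shown in Section \ref{ex1}.
\end{proof}

Under the hypotheses of Theorem C, Theorem A gives $b_j=0$ for all $j\ge5$. Theorem C is therefore a consequence of the next result.

\begin{Theo}\label{strat}
Suppose that $T_q=0$ for large $q$ and that $b_j=0$ for $j\ge5$. Then $T_q=0$ for all $q\ge1$.
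\end{Theo}

\begin{proof}
Let $d\le4$ be maximal with $b_d\ne0$, and let $s$ be maximal with $T_s\ne0$. Assume that $s\ge1$, and put $M=T_s$. All Tor groups below are taken over $A$, and lengths are those of right modules.

We first claim that, for a finitely generated left $R$-module $U$ and $n\ge0$,
\begin{equation}\label{drop}
\Tor_j(S_e,U)=0\text{ for }j>n\quad\Longrightarrow\quad\Tor_j(M,U)=0\text{ for }j\ge n-1.
\end{equation}
Indeed, the left version of Lemma \ref{ss}(2) gives a spectral sequence lying in the range $p\le n$, $q\le s$. For $j\ge n-1$, no nonzero differential starts or ends at the position $(j,s)$. Hence $\Tor_j(M,U)=E^2_{j,s}=E^\infty_{j,s}=0$.

Take $U=S_e$ and $n=d$ in \eqref{drop}. By \eqref{detect}, we get $\Ext^j_A(M,S_e)=0$ for $j\ge d-1$. This has two consequences. First, $M$ does not have finite length, by Lemma \ref{top}. Second, since $d\le4$, there are integers $c_0,c_1,c_2\ge0$ such that, for every $R$-bimodule $V$, the modules $\Tor_*(M,V)$ are the homology of a complex of right modules
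\begin{equation}\label{three}
0\to V^{c_2}\to V^{c_1}\to V^{c_0}\to0.
\end{equation}
This complex is obtained from the minimal projective resolution of $M$. Put $\chi=c_0-c_1+c_2$. We shall show both that $\chi>0$ and that $\chi=0$.

The spectral sequence of Lemma \ref{ss}(2) for $M$ has three columns, and its limit vanishes in positive degrees. Therefore
\begin{gather*}
\Tor_1(M,T_{s-1})=\Tor_1(M,M)=\Tor_2(M,M)=0,\\
\Tor_2(M,T_{s-1})\cong M\otimes_AM.
\end{gather*}
Moreover $M\otimes_AM\ne0$. Indeed, it maps onto $(M/M\m)\otimes_{R/\m}(M/\m M)$, which is a tensor product of nonzero vector spaces over a division ring.

Let $\Sigma$ be the largest right submodule of finite length of $T_{s-1}$. It is a sub-bimodule, and $V=T_{s-1}/\Sigma$ has no nonzero right submodule of finite length. We have $P_j\otimes_AV=0$ for $j>d$. So $\Tor_j(S_e,V)=0$ for $j>d$, and $\Tor_d(S_e,V)$ is a submodule of $V^{b_d}$. This submodule has finite length by Lemma \ref{lenagan}, hence is zero. We may thus apply \eqref{drop} to $V$ with $n=3$, and obtain $\Tor_j(M,V)=0$ for $j\ge2$. The long exact sequence of $0\to\Sigma\to T_{s-1}\to V\to0$ now gives
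$$\Tor_1(M,\Sigma)=0,\qquad\Tor_2(M,\Sigma)\cong M\otimes_AM.$$
In particular, $M\otimes_AM$ has finite length. Counting lengths in the complex \eqref{three} for $\Sigma$ gives
$$\chi\cdot{\rm length}(\Sigma)={\rm length}(M\otimes_A\Sigma)+{\rm length}(M\otimes_AM)>0.$$
Hence $\chi>0$.

On the other hand, the complex \eqref{three} for $M$ gives an exact sequence
$$0\to M^{c_2}\to M^{c_1}\to M^{c_0}\to M\otimes_AM\to0.$$
The Noetherian right module $M$ is not Artinian, so its Gabriel--Rentschler Krull dimension $\alpha$ is positive; see \cite[Chapter 6]{MR}. Pass to the Serre quotient by the modules of Krull dimension less than $\alpha$. There $M\otimes_AM$ becomes zero, while $M$ becomes a nonzero object which is Noetherian and Artinian. Counting lengths in the quotient category gives $\chi=0$, a contradiction.
\end{proof}

\section{Examples}

\subsection{The bound in Theorem B}\label{ex1}
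Let $C_n$ be the oriented cycle with arrows $\alpha_i:i\to i+1$ for $i\in\mathbb Z/n$, where $n\ge2$. Let $A$ be the quotient of $kC_n$ by all paths of length two, and let $e=e_0$. The syzygy of $S_i$ is $S_{i+1}$, so $b_j\ne0$ exactly when $n$ divides $j$. The algebra $\Gamma$ is the radical square zero algebra of the quiver $1\to2\to\cdots\to n-1$, and $eAf$ is its simple module at the vertex $1$. This module has projective dimension $m=n-2$. Hence $\pd_AS_e$ is infinite although there are runs of $m+1$ consecutive vanishing $b_j$. The same example shows that Theorem A fails without a hypothesis on $S_e$.

\subsection{The bound in Proposition \ref{torwindow}}
Let $d\ge2$, let $A$ be the quotient of $kC_d$ by the paths $\alpha_i\alpha_{i+1}$ with $0\le i\le d-2$, and let $e=e_0$. The simple module $S_e$ has the minimal resolution
$$0\to e_0A\to e_{d-1}A\to\cdots\to e_1A\to e_0A\to S_e\to0.$$
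So $b_j\neq0$ only for $j=0$ and $j=d$, and Theorem A fails without a hypothesis on $\Gamma$.

Here $R=k$, and the spectral sequence of Lemma \ref{ss}(2) for $S_e$ has a copy of $T_q$ at the positions $(0,q)$ and $(d,q)$, and zeros elsewhere. It follows that $T_q\ne0$ exactly when $d-1$ divides $q$. Thus the $d-1$ vanishing conditions in Proposition \ref{torwindow} cannot be replaced by $d-2$.

\subsection{Nilpotent Lie algebras}
Take $e=1$, and let $A$ be the enveloping algebra of a finite dimensional positively graded Lie algebra $\mathfrak g$. Then $b_i=\dim H^i(\mathfrak g,k)$, and Theorem A recovers, for these Lie algebras, Dixmier's inequality \cite{D} that $b_i\ge2$ for $0<i<\dim\mathfrak g$.

Let $\mathfrak g$ have basis $x,y_1,\ldots,y_{d-1}$, with nonzero brackets $[x,y_j]=y_{j+1}$ for $1\le j\le d-2$. For $d=2,3,4$, the Betti numbers are $(1,2,1)$, $(1,2,2,1)$ and $(1,2,2,2,1)$. In these cases every $r_i$ equals $1$, so the lower bound in Theorem A is attained.

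\subsection{Idempotents of higher rank}
The introduction of \cite{IP} gives a finite dimensional algebra $A$ and an idempotent $e$ of rank two such that $A$ and $\Gamma$ have finite global dimension, $\Ext^1_A(S_e,S_e)=0$ and $\Ext^2_A(S_e,S_e)\neq0$. So the uniformity hypothesis in Corollary \ref{anyrank} cannot be omitted.

\begin{thebibliography}{99}

\bibitem{BP} D. Bravo and C. Paquette, \emph{Idempotent reduction for the finitistic dimension conjecture}, arXiv:1902.00317.

\bibitem{D} J. Dixmier, \emph{Cohomologie des alg\`ebres de Lie nilpotentes}, Acta Sci. Math. (Szeged) 16 (1955), 246--250.

\bibitem{FJ} A. J. Frankild and P. J\o rgensen, \emph{Homological properties of cochain differential graded algebras}, arXiv:0801.1581.

\bibitem{IP} C. Ingalls and C. Paquette, \emph{Homological dimensions for co-rank one idempotent subalgebras}, arXiv:1405.5429.

\bibitem{IP2} C. Ingalls and C. Paquette, \emph{Homological behavior of idempotent subalgebras and Ext algebras}, arXiv:1703.08725.

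\bibitem{J} P. J\o rgensen, \emph{Amplitude inequalities for differential graded modules}, arXiv:math/0601416.

\bibitem{K} C. Klapproth, \emph{A method for constructing minimal projective resolutions over idempotent subrings}, arXiv:2111.03311.

\bibitem{L} T. H. Lenagan, \emph{Artinian ideals in Noetherian rings}, Proc. Amer. Math. Soc. 51 (1975), 499--500.

\bibitem{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian rings}, Graduate Studies in Mathematics 30, Amer. Math. Soc., 2001.

\bibitem{RS} D. Rogalski and S. J. Sierra, \emph{Some projective surfaces of GK-dimension 4}, Compos. Math. 148 (2012), 1195--1237.

\end{thebibliography}

\end{document}
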